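\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\Cp}{\mathop{\rm Cap}}
\newcommand{\dP}{d{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\begin{document}

\title{All-loop renormalization-group functions of two-dimensional
Euclidean $\lambda\phi^4$ theory at $n=-2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\beta$-function of the two-dimensional $n$-vector $\lambda\phi^4$
model is constructed non-perturbatively at $n=-2$, together with the
functions $\eta$ and $\gamma^{-1}$ to first order in $n+2$. They are
given by Borel sums of the bare series at every coupling. The Wilson
fixed point $g^*$ is proved to exist, and a resummation of the loop
expansion is found that converges to it monotonically. The functions
$\eta(g)/(n+2)$ and $[1-\gamma^{-1}(g)]/(n+2)$, taken at $n=-2$, are
proved to diverge at the fixed point at least as fast as
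$\ln[1/(g^*-g)]$. In this case, therefore, the singular contributions
suggested by the five-loop calculations do exist. Neither universality
nor any exactly known exponent is used in the proofs.
\end{abstract}

Renormalization-group (RG) expansions in fixed dimension give accurate
critical exponents in three dimensions [1] but work much less well in
two. Orlov and Sokolov [2] calculated the five-loop series of the 2D
$n$-vector model. They found that the Pad\'e-Borel sums miss the known
values of $g^*$ and $\eta$, and ascribed this to non-analytic
contributions. Later the five-loop term of $\gamma^{-1}$ was corrected
[3] and $\eta$ was extended to six loops [4]. Calabrese et al.\ [5]
argued from scaling theory, the lattice Ising model and the $1/n$
expansion that the RG functions are singular at $g^*$, while Pogorelov
and Suslov [6] disputed this. Borel summability is proved at weak
coupling [7] and has been argued for in the whole symmetric phase [8].
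For $n=1$ the renormalized coupling is known to be bounded [9]. We know
of no published proof, at any finite $n$, that the fixed point of the
continuum theory exists, that a resummation converges to it, or that an
RG function is singular there. The aim of this report is to prove all
three statements at $n=-2$.

The model is defined by
\begin{equation}
H=\int d^2x\Bigl[\tfrac12\bigl(m_0^2\varphi_\alpha^2
+(\nabla\varphi_\alpha)^2\bigr)+\frac{\lambda}{24}
(\varphi_\alpha^2)^2\Bigr].
\end{equation}
We use the massive scheme of [2]. The inverse propagator is
$Z^{-1}[m^2+p^2+O(p^4)]$, its value at $p=0$ is $\chi^{-1}$, the
renormalized vertex at zero momenta is $m^2g_4$, and
$g=(n+8)g_4/24\pi$. With derivatives taken at fixed $\lambda$,
\[
\beta=m\partial_m g,\quad \eta=m\partial_m\ln Z,\quad
\eta^{(2)}=-m\partial_m\ln\frac{\partial\chi^{-1}}{\partial m_0^2},
\quad \gamma^{-1}=1+\frac{\eta^{(2)}}{2-\eta}.
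\]
At $n=-2$ the propagator is free [10], but $\beta$ is not trivial. The
series for $\eta$ and $1-\gamma^{-1}$ have the common factor $n+2$, and
we write
\[
\eta=(n+2)\eta_1+\dots,\qquad 1-\gamma^{-1}=(n+2)\gamma_1+\dots,
\qquad u=\frac{\lambda}{4\pi m^2}.
\]
The results, valid in the continuum and in infinite volume, are as
follows. Throughout, $c$ and $C$ denote positive constants.

\medskip\noindent
{\bf (A)} {\em There is a probability measure $\mu$ on $(0,\infty)$,
with moments $a_k\le C^k(k!)^2$, such that at $n=-2$
\begin{equation}\label{bern}
g(u)=\int\frac{1-e^{-us}}{s}\,d\mu(s).
\end{equation}
The functions $g$, $\eta_1$, $\gamma_1$ equal the Borel sums of their
expansions in $u$ for every $u>0$. The coupling $g(u)$ increases to a
finite limit $g^*\le\frac{9}{16}(8-\pi)$. The function $\beta(g)$ is
real analytic and negative on $(0,g^*)$ and tends to zero at $g^*$.}

\medskip\noindent
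{\bf (B)} {\em The $(2N-1)$-loop $\beta$-function determines the number
\begin{equation}\label{appr}
g^*_N=\sum_{i,j=0}^{N-1}a_i\,(h^{-1})_{ij}\,a_j,\qquad
h_{ij}=a_{i+j+1}.
\end{equation}
The sequence $g_N^*$ is non-decreasing and converges to $g^*$.}

\medskip\noindent
{\bf (C)} {\em For all $g$ sufficiently close to $g^*$,}
\begin{equation}\label{sing}
\eta_1(g)\ge c\,\ln\frac1{g^*-g},\qquad
\gamma_1(g)\ge c\,\ln\frac1{g^*-g}.
\end{equation}

\medskip
The proofs use a random-walk representation of Symanzik's type [11],
whose weights turn out to be positive at $n=-2$. The connection of this
value of $n$ with loop-erased walks is due to Wiese and Fedorenko, and
exact lattice versions of it are known [12]. Identity (\ref{fomin})
below is a finite-coupling analogue of Fomin's determinant formula [13].
Its use for three paths follows the counting of disjoint branches in
spanning trees [14].

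We regularize (1) on ${\mathbb Z}^2$, at first in a Dirichlet box, and
put $\kappa=\lambda/3$. For a diagonal matrix $V$ let
\[
G=(-\Delta+m_0^2)^{-1},\qquad G_V=(G^{-1}+V)^{-1},\qquad
D(V)=\det(1+GV).
\]
Let $\sigma_x$ be independent centred Gaussian variables of variance
$\kappa$. Decoupling the quartic term turns a correlation function into
a sum over pairings of Kronecker symbols times
\[
\E\Bigl[D(i\sigma)^{-n/2}\prod_jG_{i\sigma}(x_j,y_j)\Bigr]\Big/
\E\bigl[D(i\sigma)^{-n/2}\bigr].
\]
This defines the model for $n$ near $-2$. We take the value, or the
first $n$-derivative, at $n=-2$. Then we remove the box, and finally
take the continuum limit $\kappa\to0$ at fixed $u=3\kappa/4\pi m^2$.

Up to a constant factor, $D(V)$ and $D(V)\det[G_V(x_i,y_j)]$ are minors
of $G^{-1}+V$. They are therefore affine in each $V_x$. In particular
$\E D=1$ and $\E[DG_{i\sigma}]=G$, so that $m=m_0$ and $Z=1$ at $n=-2$.
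The basic quantities are
\[
W(x_1y_1|\dots|x_ky_k)=\E\Bigl[D(i\sigma)\prod_{j=1}^k
G_{i\sigma}(x_j,y_j)\Bigr].
\]
Write $G_V(x,y)=\int\dP_{xy}\,e^{-\langle V,L\rangle}$. Here $\dP_{xy}$
is the measure on paths from $x$ to $y$ of the walk with generator
$\Delta$, the duration $t$ is integrated with weight $e^{-m^2t}dt$, and
$L(z)$ is the time spent at $z$. For one site,
$\E e^{-i\sigma L}=e^{-\kappa L^2/2}$ and
$\E[i\sigma e^{-i\sigma L}]=\kappa L\,e^{-\kappa L^2/2}$. Hence any $F$
that is affine in each variable obeys
$\E[F(i\sigma)e^{-i\langle\sigma,L\rangle}]
=e^{-\kappa\|L\|^2/2}F(\kappa L)$, where $\|L\|^2=\sum_zL(z)^2$.
Applying this to the two kinds of minors gives
\begin{equation}\label{pos}
W=\int\prod_j\dP_{x_jy_j}\;w(L_1+\dots+L_k),\qquad
w(L)=e^{-\kappa\|L\|^2/2}D(\kappa L)>0,
\end{equation}
and, for any fixed $L_0\ge0$,
\begin{equation}\label{fomin}
\sum_{\pi\in S_k}{\rm sgn}\,\pi\int\prod_j\dP_{x_jy_{\pi(j)}}\;
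w\Bigl(L_0+\sum_jL_j\Bigr)=w(L_0)\det\bigl[G_{\kappa L_0}(x_i,y_j)\bigr].
\end{equation}

When $V_z$ is increased by $v$, $D$ is multiplied by $1+vG_V(z,z)$, and
$G_V(x,y)$ decreases by $vG_V(x,z)G_V(z,y)/[1+vG_V(z,z)]$. We extract
the $v^2$ term of $D\prod G_V$ and use
$\partial_\kappa\E F=-\frac12\sum_z\E\,\partial^2_{V_z}F$. The result is
\begin{equation}\label{pinch}
-\partial_\kappa W(x_1y_1|\dots|x_ky_k)=\sum_{i<j}\sum_z
W(x_iz|zy_i|x_jz|zy_j|\text{other pairs}).
\end{equation}
Thus a derivative pinches two {\em distinct} lines together at a new
vertex, always with the same sign. By (\ref{pos}) and iteration of
(\ref{pinch}), $(-\partial_\kappa)^rW\ge0$ for all $r$, and
$0\le W\le\prod_jG(x_j,y_j)$. For $V\ge0$, the determinant
$D(V)=\det(1+V^{1/2}GV^{1/2})$ increases with the box and decreases with
$m$. So the box can be removed in (\ref{pos})--(\ref{pinch}) by monotone
convergence, and $W$ decreases with $m$.

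The connected four-point function is minus the sum of the three products
of Kronecker symbols times
\begin{equation}\label{U}
U=G(x_1,x_2)G(x_3,x_4)-W(x_1x_2|x_3x_4)
=\int_0^\kappa d\kappa'\sum_zW_{\kappa'}(x_1z|x_2z|x_3z|x_4z).
\end{equation}
The last form shows that $U$ is totally symmetric. Since
$g=(3/4\pi)m^6\sum_{x_2,x_3,x_4}U$, we have, at fixed $m$,
\begin{equation}\label{gprime}
\frac{dg}{du}=m^8\sum_{x_1,\dots,x_4}W(x_10|x_20|x_30|x_40).
\end{equation}

To find the self-energy, write $G_{i\sigma}=G-G\,i\sigma\,G_{i\sigma}$
and integrate by parts in $\sigma$. The correction to the propagator
is $-\frac\kappa2(n+2)\sum_zG(x,z)W(zz|zy)$ to first order in $n+2$. A
second integration by parts, at the end $y$, gives
\[
W(zz|zy)=G(z,z)G(z,y)-\kappa\sum_x\Theta(x-z)G(x,y),\qquad
\Theta(x)=W(0x|0x|0x).
\]
The inverse propagator thus acquires the term
$(n+2)[\Sigma+p^2z_1+O(p^4)]$, where
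\begin{equation}\label{self}
\Sigma=\frac\kappa2\,m^2\sum_yW(00|0y)
=\frac\kappa2\Bigl[G(0)-\kappa\sum_x\Theta(x)\Bigr],\qquad
z_1=\frac{\kappa^2}{8}\sum_x|x|^2\Theta(x).
\end{equation}
Consequently
\begin{equation}\label{defs}
\eta_1=-m\,\partial_mz_1,\qquad \gamma_1=m^2\partial^2_{m^2}\Sigma .
\end{equation}

We now take the continuum limit and prove (A). We need three standard
properties of the lattice Green function for small $m$:
\begin{align}
&G(x)\le C\Bigl[1+\ln_+\frac1{m(1+|x|)}\Bigr]e^{-cm|x|},\notag\\
&G(x)=\frac1{2\pi}\ln\frac1{m(1+|x|)}+O(1)\quad(m|x|\le1),\label{green}\\
&G(x)-\frac1{2\pi}K_0(m|x|)\to0\quad(m\to0).\notag
\end{align}
The last limit is uniform for $m|x|$ in compact subsets of $(0,\infty)$.

Let $f(u)$ be any of the functions $dg/du$, $\Theta_0=m^2\sum_x\Theta$
and $\Theta_2=m^4\sum_x|x|^2\Theta$, at fixed $m$. Its derivatives
alternate in sign. By Bernstein's theorem it is the Laplace transform of
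a positive measure with moments $|f^{(r)}(0)|$. By (\ref{pinch}), the
$r$-th moment is a sum of at most
$\prod_{j<r}\binom{4+2j}{2}\le C^r(r!)^2$ connected Feynman graphs.
These have no tadpoles, because each new line joins a new vertex to an
old one.

Rescale lengths by $m$ and regard the lattice sums as integrals. Every
line is then dominated by $C(1+\ln_+|x|^{-1})e^{-c|x|}$, uniformly in
$m$. Confine each vertex to a unit square. A vertex belongs to at most
four lines, so the generalized H\"older inequality [15] bounds the
integral by the product of the $L^4$ norms of the lines. Summing over
the squares along a spanning tree bounds the graph by $C^{r+1}$. The
factor $|x|^2$ in $\Theta_2$ is absorbed by half of the exponential
decay.

By dominated convergence the moments have continuum limits, and these
are at most $C^{r+1}(r!)^2$. Carleman's condition for the Stieltjes
problem holds [16]. So the measures converge weakly, and their Laplace
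transforms converge with all derivatives. For $f=dg/du$ this gives
(\ref{bern}), with $a_0=1$. In the limit, (\ref{defs}) becomes
\begin{equation}\label{cont}
\eta_1=\frac{4\pi^2}{9}\,u\,(u^2\Theta_2)',\qquad
\gamma_1=\frac u6-\frac{8\pi^2}{9}\,u\,\bigl[u^2(u\Theta_0)'\bigr]'.
\end{equation}
As a check, $\int_0^\infty rK_0^3\,dr=0.585977$ and
$\int_0^\infty r^3K_0^3\,dr=0.114636$ give $\eta_1=0.02547g^2+\dots$ and
$\gamma_1=g/6-0.09377g^2+\dots$, in agreement with the series of [2].

For ${\rm Re}\,u\ge0$, the Taylor remainder of order $r$ of $e^{-us}$ is
at most $|us|^r/r!$. Hence $g$, $\eta_1$, $\gamma_1$ are analytic in
every disc ${\rm Re}(1/u)>1/u_0$, with remainders bounded there by
$C^{r+1}r!\,|u|^r$. The Nevanlinna-Sokal theorem [17] says that a
function with these two properties equals its Borel sum in the disc.
Since $u_0$ is arbitrary, the summability claim follows.

To bound $g$, put $r=x_1-x_2$ and $r'=x_3-x_4$. Permutations of the four
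points permute the lengths of the three vectors
$\frac12(x_1+x_2-x_3-x_4)$ and $\frac12(r\pm r')$. By the symmetry of
$U$, its sum is at most three times the sum over the region where the
first vector is the shortest. There we use $U\le G(r)G(r')$. For given
$r,r'$ this region has area $\frac\pi4(r^2+r'^2-2|r\cdot r'|)$. The
probability density $K_0(|r|)/2\pi$ has $\langle|r|\rangle=\pi/2$ and
$\langle r^2\rangle=4$, and the angular mean of $|\cos\theta|$ is
$2/\pi$. In the continuum, therefore,
\[
g\le\frac3{4\pi}\cdot3\cdot\frac\pi4\,(8-\pi)=\frac9{16}(8-\pi).
\]
It follows that $\mu(\{0\})=0$ and $g^*=\int s^{-1}d\mu<\infty$. Since
$g(u)$ is analytic and $g'(u)>0$, its inverse is analytic on $(0,g^*)$.
Finally,
\[
\beta=-2ug'(u)=-2\int us\,e^{-us}\,\frac{d\mu}{s}
\]
is negative and tends to zero as $u\to\infty$. This proves (A).

We also need a lower bound on the distance to the fixed point. The sum
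in (\ref{gprime}) decreases with $m$ at fixed $\kappa$. Thus $u^4g'(u)$
is non-decreasing, and
\begin{equation}\label{dist}
g^*-g(u)\ge\frac{g'(1)}{3u^3}\qquad(u\ge1).
\end{equation}

To prove (B), write $g=\sum_kc_ku^k$. The equation $ug'=-\beta/2$ fixes
$c_1,\dots,c_{2N}$ from the $(2N-1)$-loop series, and
$a_k=(-1)^k(k+1)!\,c_{k+1}$. By (\ref{dist}), $g^*-g$ does not decay
exponentially, so $\mu$ has infinite support and the matrix $h$ is
positive definite. Taking extrema over polynomials $f$ of degree less
than $N$, we have
\[
g_N^*=\max_f\int(2f-sf^2)\,d\mu
=g^*-\min_f\int(s^{-1}-f)^2\,s\,d\mu .
\]
Hence $g^*_N\le g^*_{N+1}\le g^*$. The bound on $a_k$ gives
$\int e^{c\sqrt s}\,s\,d\mu<\infty$. Polynomials are dense in $L^2$ of a
measure on the line with an exponential moment. Applying this in the
variable $\pm\sqrt s$ and taking even parts shows that they are dense in
$L^2(s\,d\mu)$. That space contains $s^{-1}$, because $g^*<\infty$. So
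the minimum tends to zero, which proves (B).

At $n=-2$ the five-loop series of [2] reads
\[
\beta/2=-g+g^2-0.7501398\,g^3+1.1392314\,g^4-2.381851\,g^5+6.1608\,g^6 .
\]
It yields the moments and bounds in Table 1. With (A), they give
$0.80<g^*<2.74$.

We turn to the exponents. The idea is that configurations of three paths
of size $|x|$ give a positive contribution to $\eta_1$ and to $\gamma_1$
on every scale between $\lambda^{-1/2}$ and $m^{-1}$. Fix a small
$\delta>0$, to be chosen below, and put
\[
\tau=\delta/\kappa,\qquad\rho=\sqrt\tau,\qquad
\Lambda=\frac1{2\pi}\ln\frac1{m\rho}=\frac1{4\pi}\ln\frac{4\pi u}{3\delta}.
\]
From now on $u$ is large, and $\kappa$ is small enough depending on $u$.
Constants do not depend on $u$, $\kappa$ or $x$.

Consider three independent walks of duration $\tau$ with a common
starting point and total local time $L$. Let
$\ell(y)=1+\ln_+[\rho/(1+|y|)]$. Call the triple {\em good} if
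\begin{itemize}
\item[(i)] the walks stay within distance $A\rho$ of the starting point,
and their end points span a triangle of area at least $\rho^2$;
\item[(ii)] $\sup_y\sum_{y'}L(y')\,\ell(y-y')^2\le A\tau$;
\item[(iii)] $\frac12\|L\|^2\le\frac{3\tau}{2\pi}\ln\rho+A\tau$.
\end{itemize}
For a large constant $A$, independent of $\delta$, a triple is good with
probability bounded below as $\tau\to\infty$. Indeed, the area condition
has such a probability by the central limit theorem. Each of the other
conditions fails with a probability that vanishes as $A\to\infty$,
uniformly in $\tau$. For the range this is the maximal inequality.

For (ii), take a grid of squares of side $r=2^{-j}\rho\ge1$. The
expected sum of the squared occupation times of the squares is at most
$C\tau r^2(1+j)$, since a walk of duration $t$ ends within $2r$ of its
start with probability at most $C\min(1,r^2/t)$. The largest occupation
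time therefore has mean at most $C\tau2^{-j}\sqrt{1+j}$. Summing over
$j$ with weights $(1+j)^2$ shows that the supremum in (ii) has mean
$O(\tau)$.

For (iii), let $p_t$ be the transition probability, so that
$p_t(0)=1/4\pi t+O(t^{-2})$. For one walk, $\frac12\|L\|^2$ has mean
$\int_0^\tau(\tau-t)p_t(0)dt=\frac\tau{2\pi}\ln\rho+O(\tau)$. For two
independent walks of duration $t$ from one point,
$\langle L_1,L_2\rangle$ has second moment at most
$4\|\int_0^tp_{t'}dt'\|^4\le Ct^2$. This controls the cross terms. It
also controls the fluctuations for one walk, by Varadhan's argument
[11]. Split $\frac12\|L\|^2$ into the mutual intersection times of the
two halves of each dyadic time interval. The $2^j$ terms of generation
$j$ are independent, so the standard deviation is at most
$C\sum_j2^{j/2}\,2^{-j}\tau=O(\tau)$.

Let $\Theta_{\rm good}(x)$ be the part of the integral (\ref{pos}) for
$\Theta(x)$ in which all three paths last longer than $2\tau$, and both
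their initial and their reversed final segments of duration $\tau$ form
good triples. The key estimate is
\begin{equation}\label{key}
\Theta_{\rm good}(x)\ge c\,\Lambda\,\frac{\rho^4}{|x|^4}
\qquad\text{for}\quad u^{1/8}\le\frac{|x|}{\rho}\le u^{3/8}.
\end{equation}
Since $\kappa\rho^2=\delta$, it implies
\begin{equation}\label{sum}
\frac{\kappa^2}{\Lambda}\sum_{m|x|\le1}|x|^2\Theta_{\rm good}(x)
\ge c\ln u .
\end{equation}
We first deduce (C) from (\ref{sum}) and then prove (\ref{key}).

For $V\ge0$ of finite support define, on that support,
\[
J=1+V^{1/2}GV^{1/2},\qquad T=V^{1/2}J^{-1}V^{1/2}=V-VG_VV,\qquad
\Cp V=\langle1,T1\rangle .
\]
Both $\Cp V$ and $\Tr(G-G_V)=\Tr(GTG)$ increase with $V$. Put
$e=V^{1/2}1$. The Cauchy-Schwarz inequality gives
$J^{-1}\ge ee^T/\langle e,Je\rangle$. Take for $V$ the local time of one
segment of a good triple, multiplied by $\kappa$. Then
$\|e\|^2=\delta$, and $\langle e,Je\rangle\le C\Lambda$ by
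(\ref{green}) and (ii). Also $\|GV^{1/2}e\|^2\ge c/m^2$, because the
kernel of $G^2$ is $\int te^{-m^2t}p_t(y)dt\ge c/m^2$ for $m|y|\le1$.
For this $V$, and hence for any larger one,
\begin{equation}\label{cap}
\Cp V\ge c/\Lambda,\qquad m^2\Tr(G-G_V)\ge c/\Lambda .
\end{equation}

The operator $-m\partial_m$ multiplies the integrand of (\ref{pos}) by
$2m^2[t+\Tr(G-G_{\kappa L})]$, where $t$ is the total duration and $L$
the total local time. This factor is always positive, and on good
configurations it is at least $c/\Lambda$. By (\ref{self}),
(\ref{defs}) and (\ref{sum}), $\eta_1\ge c\ln u$.

For $\gamma_1$ use the first form of $\Sigma$ in (\ref{self}). By
(\ref{fomin}) with $k=1$,
\[
\Sigma=\frac\kappa2\int\dP_{00}\,w(L)\,b(0),\qquad
b=m^2G_V1=1-G_VV1\ge0,\qquad V=\kappa L .
\]
The measure on closed paths is invariant under translations and cyclic
shifts of time. So $b(0)$ may be replaced by $t^{-1}\sum_yL(y)b(y)$, and
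\[
\Sigma=\frac12\int\frac{\dP_{00}}{t}\,e^{-\kappa\|L\|^2/2}\,F,\qquad
F=D(V)\Cp V=\|e\|^2\det J_\perp .
\]
Here $J_\perp$ is the compression of $J$ to the orthogonal complement of
$e$, and the last equality is Cramer's rule. Let primes denote
$\partial/\partial m^2$ in this paragraph. As $J_\perp'\le0$, we have
$F'\le0$ and
\[
F''/F=(\Tr J_\perp^{-1}J_\perp')^2-\Tr[(J_\perp^{-1}J_\perp')^2]
+\Tr J_\perp^{-1}J_\perp''\ \ge\ \Tr J_\perp^{-1}J_\perp'' .
\]
Insert the Fourier representation of $G''=2G^3$, with lattice symbol
$\hat p^2$ for $-\Delta$ and $f_p(y)=e^{ipy}$. The Schur complement
formula gives
\[
\Tr J_\perp^{-1}J_\perp''=2\int\frac{d^2p}{(2\pi)^2(\hat p^2+m^2)^3}\,
\min_{\alpha\in{\mathbb C}}\langle f_p-\alpha,\,T(f_p-\alpha)\rangle .
\]
For any function $f$,
\[
\langle f,Tf\rangle=\sum_yV_y\,b(y)|f(y)|^2
+\frac12\sum_{y,y'}V_yG_V(y,y')V_{y'}|f(y)-f(y')|^2 .
\]
Dropping the first sum and keeping only $|p|\le m$, we obtain
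\[
m^2F''\ge cF\sum_{m|y-y'|\le1}V_yG_V(y,y')V_{y'}\,|y-y'|^2 .
\]
The factor $e^{-m^2t}$ in $\dP_{00}$ only helps, since
$(e^{-m^2t}F)''\ge e^{-m^2t}F''$. Now shift the origin of the closed
path back to $y$, and cut the path at $y'$ into two paths. Use
(\ref{fomin}) with $k=1$ to turn $G_V$ into a third path. This yields
\[
\gamma_1\ge c\,\kappa^2\sum_{m|x|\le1}|x|^2\int\prod_{j=1}^3\dP_{0x}\;
w(L_1+L_2+L_3)\,\Cp(\kappa L_1+\kappa L_2).
\]
By (\ref{cap}) and (\ref{sum}), $\gamma_1\ge c\ln u$.

All the differentiations under the integral sign are justified by
monotone convergence. At fixed $\kappa$, first differences of $z_1$ and
second differences of $\Sigma/\kappa$ in the variable $m^2/\kappa$ are
integrals of the non-negative derivatives just estimated. These
differences converge as $\kappa\to0$. Fatou's lemma therefore carries
both bounds over to the continuous functions (\ref{cont}). Together with
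(\ref{dist}), this gives (\ref{sing}).

It remains to prove (\ref{key}). Cut the six end segments off the three
paths. Let $L_0$ be their total local time and $V=\kappa L_0$. Let
$\xi_i$ and $\zeta_j$ be the end points of the segments started at $0$
and at $x$. The six segments are independent walks, and goodness does
not depend on their labels. We may thus average over the $3!$ ways of
joining the $\xi_i$ to the $\zeta_j$. Inserting signs can only reduce
the absolute value of this positive sum, so (\ref{fomin}) gives
\begin{equation}\label{red}
\Theta_{\rm good}(x)\ge\frac{e^{-6m^2\tau}}{6}\,
\E\Bigl[1_{\rm good}\,e^{-\kappa\|L_0\|^2/2}\,D(V)\,
\bigl|\det G_V(\xi_i,\zeta_j)\bigr|\Bigr].
\end{equation}
Here $\E$ refers to the six walks, and $m^2\tau<1$. Put
$\epsilon=\rho/|x|\le u^{-1/8}$. We show that the integrand is at least
$c\Lambda\epsilon^4$ on every good configuration.

Let $B_1,B_2$ be the disjoint lattice discs of radius $A\rho$ about $0$
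and $x$. All matrices are now restricted to $B_1\cup B_2$. Functions are
measured in the supremum norm and linear functionals in the dual norm.
Write $G=Q+P$, where $Q=G-\Lambda$ for two points in the same disc and
$Q=0$ otherwise. By (\ref{green}), $|Q(y,y')|\le C\ell(y-y')$. By (ii),
the operator $QV$ has norm $O(\delta)$, and
$\Tr[(QV)^2]=O(\delta^2)$. For small $\delta$, therefore,
\[
\ln\det(1+QV)=6\delta\,[G(0)-\Lambda]+O(\delta^2)
=\frac{6\delta}{2\pi}\ln\rho+O(1).
\]
The logarithm cancels the one in (iii), and
\begin{equation}\label{local}
e^{-\kappa\|L_0\|^2/2}\det(1+QV)\ge c .
\end{equation}

Put $R=(1+QV)^{-1}$, $S=VR$ and $X=(1+PS)^{-1}P$. The matrices $S$ and
$X$ are symmetric, and direct multiplication shows that
\begin{equation}\label{fact}
1+GV=(1+PS)(1+QV),\qquad G_V=RQ+RXR^T .
\end{equation}
The term $RQ$ does not connect the two discs. Hence
$G_V(\xi_i,\zeta_j)=\phi_iX\phi_j'$, where the functionals
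$\phi_i(f)=(Rf)(\xi_i)$ and $\phi'_j(f)=(Rf)(\zeta_j)$ differ from point
evaluations by $O(\delta)$.

On $B_1$ take the functions $f_0=1$, $f_1=y_1/\rho$, $f_2=y_2/\rho$. By
(i), the matrix $\phi_i(f_k)$ is bounded and has determinant at least
$2-O(\delta)$ in absolute value. We now fix $\delta$ so small that this
exceeds 1. The span of the $\phi_i$ then has a bounded basis $\psi_k$
with $\psi_k(f_l)=\delta_{kl}$. Define $\psi'_l$ on $B_2$ in the same
way, with coordinates centred at $x$. Then
\begin{equation}\label{basis}
|\det G_V(\xi_i,\zeta_j)|\ge|\det Y|,\qquad
Y_{kl}=\psi_kX\psi_l'\quad(k,l=0,1,2).
\end{equation}

Let $\Lambda_x=K_0(m|x|)/2\pi$. In the range (\ref{key}),
$\Lambda/5\le\Lambda_x\le\Lambda$. Write $P=P_0+P_1$, where $P_0$ equals
$\Lambda$ within each disc and $\Lambda_x$ between the discs. The kernel
$P_1$ is $O(\epsilon)$. For small $\kappa$, the lattice error in the
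last line of (\ref{green}) is below $\epsilon^3$. Since $\psi_k$ and
$\psi'_l$ annihilate constants for $k,l\in\{1,2\}$, Taylor expansion
gives, for these indices,
\begin{gather*}
P\psi_l'=\epsilon M_l\,1_{B_1}+O(\epsilon^2),\qquad
P\psi_k=-\epsilon M_k\,1_{B_2}+O(\epsilon^2),\\
\psi_kP\psi'_l=\epsilon^2M_{kl}+O(\epsilon^3).
\end{gather*}
Here $M_l=|x|\,\partial_l\Lambda_x$ is bounded. The eigenvalues of
$M_{kl}=-|x|^2\partial_k\partial_l\Lambda_x$ tend to $\pm1/2\pi$ as
$u\to\infty$, because $m|x|\to0$.

Let $E$ be the matrix with columns $1_{B_1},1_{B_2}$. Then $P_0=EpE^T$
and $E^TSE=\theta$, where
\[
p=\begin{pmatrix}\Lambda&\Lambda_x\\ \Lambda_x&\Lambda\end{pmatrix},
\qquad\theta={\rm diag}(\theta_1,\theta_2),\qquad
\theta_i=3\delta\,[1+O(\delta)]>0 .
\]
Put $q=(1+p\theta)^{-1}$ and
\[
d=\det(1+p\theta)=(1+\Lambda\theta_1)(1+\Lambda\theta_2)
-\Lambda_x^2\theta_1\theta_2,\qquad1\le d\le C\Lambda^2 .
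\]
The operator $(1+P_0S)^{-1}=1-EqpE^TS$ has norm $O(\Lambda^2)$ and maps
$E$ to $Eq$. Denote by $o$ any quantity that is
$O(\epsilon\Lambda^C)$. Such a quantity vanishes as $u\to\infty$ even
after multiplication by a power of $\Lambda$. The operator
$(1+P_0S)^{-1}P_1S$ has a kernel of the form $o\cdot V_{y'}$, and
$\sum V=6\delta$. Expanding in this operator gives
\[
(1+PS)^{-1}=(1+P_0S)^{-1}+o,\qquad\det(1+PS)=d\,(1+o).
\]
We can now read off $Y$, using $X=P-PS(1+PS)^{-1}P$ for the last entry:
\begin{align*}
Y_{00}&=\Lambda_x/d+o,&
Y_{0l}&=\epsilon\,[M_l(1+\Lambda\theta_2)/d+o],\\
Y_{k0}&=\epsilon\,[-M_k(1+\Lambda\theta_1)/d+o],&
Y_{kl}&=\epsilon^2[M_{kl}-M_kM_l\Lambda_x\theta_1\theta_2/d+o].
\end{align*}
In the Schur complement of $Y_{00}$ the dependence on $\theta_i$ cancels,
and
\[
\det(1+PS)\det Y=\epsilon^4\Bigl[\Lambda_x
\det_{k,l=1,2}\Bigl(M_{kl}+\frac{M_kM_l}{\Lambda_x}\Bigr)+o\Bigr].
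\]
The $2\times2$ determinant tends to $-1/4\pi^2$ as $u\to\infty$. So the
left side is at least $c\Lambda\epsilon^4$ in absolute value. Combined
with (\ref{red})--(\ref{basis}), this proves (\ref{key}) and completes
the proof of (C).

The existence of the fixed point extends to three dimensions, where
$u\propto\lambda/m$. Only the bound on the graphs for $dg/du$ needs a
new argument. In any set of vertices of such a graph, the vertex created
first is the source of four edge-disjoint paths that leave the set.
Hence no subgraph has fewer than four external lines, and none diverges
in three dimensions. A massive graph without divergent subgraphs is
bounded by a constant to the power of its number of lines [18], and the
lattice propagator is dominated by a multiple of a massive continuum
one. Thus (\ref{bern}) holds again. The argument that bounds $g$ applies
with the volume of a ball in place of the area of a disc, so $g^*$ is
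finite.

Statement (C) may be compared with the Coulomb-gas exponents [19], which
near $n=-2$ behave as $\eta\approx\sqrt{n+2}/2\pi$ and
$1-\gamma^{-1}\approx\sqrt{n+2}/4\pi$. Such square roots were already
recognized as an obstacle to summing the $\epsilon$-expansion in two
dimensions [20]. They lead one to expect infinite slopes at $n=-2$, and
(\ref{sing}) shows that the field theory itself produces them. The
exact $\eta_1$ and $\gamma_1$ contain no term, such as $e^{-c/u}$, that
the Borel sum misses. They are analytic for all $0<g<g^*$ and unbounded
at $g^*$. A resummation that is finite at the fixed point cannot
reproduce this behaviour.

These results have definite limits. They concern $n=-2$ and the first
order in $n+2$. They do not decide whether the RG functions are analytic
at $g^*$ for a fixed $n>-2$, such as $n=1$, nor whether $\beta$ itself is
singular. We have not proved an upper bound matching (\ref{sing}). The
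bounds on $g^*$ converge, but at five loops they are still far apart.

\begin{table}[h]
\caption{Coefficients of $g(u)$, moments of $\mu$, and the lower bounds
(\ref{appr}) on the Wilson fixed point coordinate at $n=-2$. All entries
follow arithmetically from the five-loop $\beta$-function of [2].}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
loops $k$ & 0 & 1 & 2 & 3 & 4 & 5\\
\hline\hline
$c_{k+1}$ & 1 & $-1$ & 1.375070 & $-2.379930$ & 4.94842 & $-12.0028$\\
\hline
$a_k$ & 1 & 2 & 8.25042 & 57.1183 & 593.810 & 8642.0\\
\hline
$g^*_{(k+1)/2}$ & & 0.500 & & 0.696 & & 0.806\\
\hline
\end{tabular}
\end{center}
\end{table}

\end{document}
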